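\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
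\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing of quadratic twists in short intervals]
{Non-vanishing of quadratic twists of modular $L$-functions in intervals shorter than the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a newform with trivial character which has a non-solvable Galois representation modulo $2$. We prove that for every large $x$ there are fundamental discriminants $D$ with $x<|D|\le x+x^{0.497}$ for which the central value of $L(s,f\otimes\chi_D)$ is non-zero. The exponent tends to $5/11$ as the image of the representation grows. The same exponents bound the gaps between non-zero Fourier coefficients of the corresponding forms of half-integral weight.
\end{abstract}

\subjclass[2020]{11F67, 11F37, 11F33, 11N36}
\keywords{Quadratic twists, half-integral weight modular forms, short intervals, Galois representations, vector sieve}
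\maketitle

\section{Introduction}

Goldfeld's conjecture has prompted a large amount of work on the number of quadratic twists of a modular $L$-function that do not vanish at the centre. Much less is known about the location of these twists. Even a result of density one leaves room for long runs of consecutive discriminants on which every central value is zero.

Let $f$ be a newform of weight $2k\ge 2$ on $\Gamma_0(N)$ with Hecke eigenvalues $a_f(p)$. With $D$ running over fundamental discriminants, put
$$
\cN_f(x,h):=\#\{D:\ x<|D|\le x+h,\ L(k,f\otimes\chi_D)\neq0\}.
$$
We ask for which $\theta$ one has $\cN_f(x,x^\theta)>0$ for \emph{all} large $x$. Through Waldspurger's theorem, this is tied to Serre's question \cite{Serre} on the gaps between non-zero Fourier coefficients of cusp forms, in the case of half-integral weight.

Balog \& Ono \cite{BO} obtained an exponent $\theta<1$, depending on $f$, from a Chebotarev density theorem in short intervals; see also Thorner \cite{Thorner}. Min \cite{Min} improved their result by means of the first moment of the central values. These exponents exceed $\frac12$, as does the exponent $\frac35$ familiar from the Rankin--Selberg method. The value $\frac12$ is a natural barrier. A direct estimation of the first moment stops there even under the Lindel\"of hypothesis, and so do the usual Dirichlet polynomial methods for multiplicative sets in all short intervals, cf.\ \cite{Balog,MR}.

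In this paper we pass the barrier for every newform that is non-solvable modulo $2$. Let $\fp$ be a prime of $\overline{\Q}$ above $2$, let $F$ be a newform of any character, and let $\overline\rho_F:G_\Q\to\GL_2(\overline{\F}_2)$ be the semisimple representation attached to $F$ and $\fp$. By Dickson's classification, either the image of $\overline\rho_F$ is solvable, or its projective image is isomorphic to $\SL_2(\F_q)$ with $q=2^r\ge4$. If the latter holds for some $\fp$, we say that $F$ is \emph{of type $q$}. For $0<\kappa\le\frac12$ define
\begin{equation}\label{defK}
K(\kappa):=\Big(\frac{2\sin\pi\kappa}{\pi\kappa}\Big)^{1/\kappa},
\qquad
\theta(\kappa):=\frac{5K(\kappa)}{11K(\kappa)-8},
\end{equation}
and set $\theta_q:=\theta\big(q/(q^2-1)\big)$. The numbers $\theta_q$ decrease with $q$, and
$$
\theta_4=0.4966\ldots,\qquad \theta_8=0.4562\ldots,\qquad \lim_{q\to\infty}\theta_q=\tfrac5{11}.
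$$

\begin{theorem}\label{thm1}
Let $f$ be a newform of weight $2k\ge2$ on $\Gamma_0(N)$ which is of type $q\ge4$, and let $\theta_q<\theta<\frac12$. Then
$$
\cN_f(x,x^\theta)\gg_{f,\theta}\frac{x^\theta}{(\log x)^5}
$$
for all $x\ge x_0(f,\theta)$.
\end{theorem}

\begin{remark}
The exponent $\theta=0.497$ is admissible for every $q$. When $k=1$, the theorem of Kolyvagin \& Logachev \cite{KL} shows that the corresponding twists of the abelian variety attached to $f$ have finitely many rational points. Wiese \cite{Wiese} proved that infinitely many types occur, and reports on computations in weight $2$ and prime level which produce $\SL_2(\F_{2^r})$ for every $r\le77$.
\end{remark}

Theorem~\ref{thm1} comes from a result on forms of half-integral weight. Write $\ee(z)=\ee^{2\pi\ic z}$. Let $k\ge1$, $4\mid M$, and let
\begin{equation}\label{defg}
g(z)=\sum_{n\ge1}c(n)\ee(nz)\in S_{k+1/2}(\Gamma_0(M),\chi)
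\end{equation}
have algebraic coefficients. We call $g$ an \emph{eigenform with Shimura lift $F$} if $T(p^2)g=\lambda_pg$ for all primes $p\nmid M$, where $\lambda_p=a_F(p)$ and $F$ is a newform of weight $2k$ and character $\chi^2$.

\begin{theorem}\label{thm2}
Let $g$ be an eigenform whose Shimura lift is of type $q\ge4$. Suppose that $c(t)\ne0$ for some squarefree $t$ coprime to $M$, and let $\theta_q<\theta<\frac12$. Then
$$
\#\{x<t\le x+x^\theta:\ t\ \text{squarefree},\ c(t)\ne0\}\gg_{g,\theta}\frac{x^\theta}{(\log x)^5}
$$
for all $x\ge x_0(g,\theta)$. In particular, a run of vanishing coefficients of $g$ starting at $n$ has length $O(n^\theta)$.
\end{theorem}

The coefficients $c(tm^2)$ in a fixed square class, studied by Chen \& Wu \cite{CW}, cannot give a bound better than $O(n^{1/2})$. This is the true order of the gaps for unary theta series.

Forms of level one and forms with rational coefficients are solvable modulo $2$, and we do not pass the exponent $\frac12$ for them. We can, however, reach it under a much weaker hypothesis, which holds for every elliptic curve over $\Q$ without a rational point of order $2$.

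\begin{theorem}\label{thm3}
Let $f$ be a newform of weight $2k\ge2$ on $\Gamma_0(N)$ such that $a_f(p)\not\equiv0\pmod\fp$ for some $\fp\mid2$ and some prime $p\nmid2N$. Let $\frac12<\theta<1$. Then $\cN_f(x,x^\theta)\gg_{f,\theta}x^\theta(\log x)^{-4}$ for all $x\ge x_0(f,\theta)$.
\end{theorem}

\section{Methodologies}

The proof of Theorem~\ref{thm2} has an algebraic part and an analytic part.

Ono \& Skinner \cite{OS} and Ono \cite{Ono} exploited the fact that $g$ is congruent modulo $2$ to a form of integral weight. In this way Ono found a Chebotarev set of primes whose products give non-vanishing twists. Its density may be very small, whereas a sieve in short intervals needs most primes to be available. We show in Section~\ref{Scong} that in the non-solvable case there are integers $t_0$ and $Q_0$ such that
\begin{equation}\label{cong}
\Big(\frac{c(t_0n)}{c(t_0)}\Big)^2\equiv\prod_{p\mid n}\lambda_p\pmod\fp
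\end{equation}
for \emph{every} squarefree $n\equiv1\pmod{Q_0}$. The index $t_0$ is chosen so as to exhaust the nilpotent Hecke operators, in the spirit of Bella\"iche \& Soundararajan \cite{BS}. A lemma on matrix groups then shows that the remaining deformation of the Galois representation is a twist by a character. By \eqref{cong}, we only have to avoid the primes with $\lambda_p\equiv0\pmod\fp$, and these have density $\kappa=q/(q^2-1)\le\frac4{15}$.

It remains to find integers in $(x,x+x^\theta]$ that are free of such primes. Here the sifting primes can be as large as $x$, and the sum of their reciprocals diverges. We look for products $\ell mn$, where $\ell$ is a small prime and $m,n$ are both a little below $x^\theta$. Let $\beta$ be the indicator function of the sifted integers and $\nu\ge\beta$ a Selberg majorant. We use the inequality
\begin{equation}\label{vector}
\beta(m)\beta(n)\ge\beta(m)\nu(n)+\nu(m)\beta(n)-\nu(m)\nu(n),
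\end{equation}
a form of the vector sieve of Br\"udern \& Fouvry \cite{BF}. In each term on the right, one variable carries a divisor sum and can be treated by Poisson summation. The other variable may carry arbitrary coefficients, so no lower bound sieve is required. The resulting exponential sums are of the kind met in \cite{FI} and in the study of $\mathfrak{B}$-free numbers \cite{KRW}, and they are estimated in Section~\ref{Sprep}. The lower bound is positive when the mean of $\beta$ exceeds half the mean of $\nu$. This condition is worked out in Section~\ref{Ssieve}. It leads to \eqref{defK}, and for $\kappa=\frac4{15}$ it holds with a small margin.

\section{Background}

For an eigenform \eqref{defg}, every prime $p\nmid M$ and every $n\ge1$, we have by \cite[Theorem 1.7]{Shimura}
\begin{equation}\label{hecke}
c(p^2n)+\chi(p)\Big(\frac{(-1)^kn}{p}\Big)p^{k-1}c(n)+\chi(p)^2p^{2k-1}c(n/p^2)=\lambda_pc(n),
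\end{equation}
where $c(y)=0$ for $y\notin\Z$. The link with central values is the following consequence of Waldspurger's theorems \cite{Wa1,Wa2} and of the existence of a non-vanishing twist with discriminant coprime to $2N$ \cite{FH}; see \cite[Section 2]{OS}.

\begin{lemma}\label{wald}
Let $f$ be a newform of weight $2k\ge2$ on $\Gamma_0(N)$. There are a sign $\delta=\pm1$ and an eigenform \eqref{defg}, whose Shimura lift is a twist of $f$ by a Dirichlet character, with the following property. Let $\mathscr{T}$ be the set of squarefree $t\ge1$ with $(t,M)=1$ and $\delta t\equiv1\pmod4$. Then $c(t)\ne0$ for some $t\in\mathscr{T}$, and
$$
t\in\mathscr{T},\ c(t)\ne0\quad\Longrightarrow\quad L(k,f\otimes\chi_{\delta t})\ne0.
$$
\end{lemma}

By a \emph{Chebotarev set} we mean the set of unramified primes having a given Frobenius class in a finite Galois extension of $\Q$. The next result is due to Ono \cite{Ono} and is needed for Theorem~\ref{thm3} only.

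\begin{lemma}\label{ono}
Let $f$ be as in Theorem~\ref{thm3}. There are a fundamental discriminant $D_0$ and a Chebotarev set $S$ such that $L(k,f\otimes\chi_{D_0p_1\cdots p_{2j}})\ne0$ for all $j\ge1$ and all distinct $p_1,\dots,p_{2j}\in S$ not dividing $D_0$.
\end{lemma}

We also use Wirsing's mean value theorem \cite{Wirsing}. Below $\gamma_0$ is Euler's constant.

\begin{lemma}\label{wirsing}
Let $h\ge0$ be a multiplicative function supported on squarefree integers and bounded on primes. Suppose that $\sum_{p\le y}h(p)\sim\varkappa y/\log y$ with $\varkappa>0$. Then, as $y\to\infty$,
$$
\sum_{n\le y}h(n)\sim\frac{\varkappa y}{\log y}\sum_{n\le y}\frac{h(n)}n,
\qquad
\sum_{n\le y}\frac{h(n)}n\sim\frac{\ee^{-\gamma_0\varkappa}}{\Gamma(1+\varkappa)}\prod_{p\le y}\Big(1+\frac{h(p)}p\Big).
$$
\end{lemma}

Finally, the first and second derivative tests \cite[Theorems 2.1 and 2.2]{GK} give, for $B\ge1$ and real $Z\ne0$,
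\begin{equation}\label{vdc}
\sum_{B/2\le m\le2B}\ee\Big(\frac{ZB}m\Big)\ll|Z|^{1/2}+\frac B{|Z|}.
\end{equation}

\section{A congruence for the Fourier coefficients}\label{Scong}

In this section $\fp$ is a prime at which the Shimura lift $F$ of $g$ is of type $q$, and a bar denotes reduction modulo $\fp$.

\begin{proposition}\label{prop1}
Let $g$ and $t$ be as in Theorem~\ref{thm2}. There are a squarefree $t_0\equiv t\pmod4$, with $(t_0,M)=1$ and $c(t_0)\ne0$, and a multiple $Q_0$ of $t_0M$, such that \eqref{cong} holds for all squarefree $n\equiv1\pmod{Q_0}$.
\end{proposition}

\begin{proof}
\emph{Step 1. Normalization.} Let $\psi_0$ be the principal character modulo $M$. The form $\frac12\big(g\otimes\psi_0+\chi_{-4}(t)\,g\otimes\psi_0\chi_{-4}\big)$ is non-zero, has level $M^3$ and character $\chi$, and still satisfies \eqref{hecke}. So we may assume that $c(n)=0$ unless $(n,M)=1$ and $n\equiv t\pmod4$.

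Let $\Theta(z)=\sum_{n\in\Z}\ee(n^2z)$. Then $g\Theta$ is a cusp form of weight $k+1$, level $M$ and character $\chi\chi_{-4}^{k+1}$. Its coefficients are algebraic, so they lie in a number field and have bounded denominators. As $\Theta$ is an invertible power series over $\Z$, the same is true for $g$. After scaling, all $c(n)$ are $\fp$-integral and $\overline g\ne0$. By \eqref{hecke}, we have $\overline{c(n)}\ne0$ for some squarefree $n$. Since $\Theta\equiv1\pmod2$, the series $\overline g$ is the reduction of $g\Theta$.

\emph{Step 2. The Hecke algebra.} Let $\F$ be a sufficiently large finite field of characteristic $2$. For $p\nmid M$, the operator $T_p$ of weight $k+1$ acts on reductions by sending a sequence of coefficients $b(n)$ to $b(pn)+\overline\chi(p)b(n/p)$. Hence the $n$-th coefficient of $T_p^2\overline g$ is the reduction of
$$
c(p^2n)+\chi(p)(1+\mathbf 1_{p\mid n})c(n)+\chi(p)^2c(n/p^2).
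$$
Now $1+\mathbf 1_{p\mid n}\equiv\big(\frac{\pm n}p\big)\pmod2$, so \eqref{hecke} gives $T_p^2\overline g=\overline\lambda_p\overline g$.

Let $\TT$ be the $\F$-algebra generated by the $T_p$ with $p\nmid M$, acting on the Hecke module generated by $\overline g$. It is finite and commutative. If $\mu_p\in\F$ is the square root of $\overline\lambda_p$, then $(T_p-\mu_p)^2=0$ in $\TT$. Thus $\TT$ is local with residue field $\F$, and $T_p$ has residue $\mu_p$.

The semisimple Galois representation attached to this system of eigenvalues has trace $\mu_p$ and determinant $\overline\chi(p)$ at $\Frob_p$. It is therefore obtained from $\overline\rho_F$ by applying the automorphism $a\mapsto a^{1/2}$ of $\overline\F_2$, and in particular it is absolutely irreducible. By Carayol's theorem \cite[Th\'eor\`eme 3]{Carayol}, it lifts to a continuous representation $G_\Q\to\GL_2(\TT)$, unramified outside $M$, with trace $T_p$ and determinant $\overline\chi(p)$ at $\Frob_p$. Twisting by $\overline\chi^{-1/2}$, we obtain
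$$
\rho:G_\Q\to\SL_2(\TT),\qquad\tr\rho(\Frob_p)=\overline\chi(p)^{-1/2}T_p.
$$
The group $\SL_2(\F)$ has trivial centre. By Dickson's classification we may thus assume, after conjugation, that the residual image of $\rho$ is the subgroup $\SL_2(\F_q)$.

\emph{Step 3. The choice of $t_0$.} For squarefree $n$ coprime to $M$, put $T_n=\prod_{p\mid n}T_p$. The first coefficient of $T_n\overline g$ is $\overline{c(n)}$. Let
\begin{equation}\label{defB}
\cB_g:=\{p\nmid M:\ \overline\lambda_p=0\}.
\end{equation}
For $p\in\cB_g$ the operator $T_p$ lies in the maximal ideal of $\TT$, which is nilpotent. So the squarefree $n$ with $\overline{c(n)}\ne0$ have boundedly many prime factors in $\cB_g$. Among these $n$, let $t_0$ be one with the largest number of such factors. By Step 1, we have $(t_0,M)=1$ and $t_0\equiv t\pmod 4$.

For $T\in\TT$ let $\phi(T)$ be the first coefficient of $TT_{t_0}\overline g$, and let $I$ be the ideal generated by the $T_p$ with $p\in\cB_g$. We claim that $\phi(I)=0$. By Chebotarev's theorem applied to $\rho$ and $\chi$, each $T_p$ equals $T_{p'}$ for infinitely many primes $p'$. Hence $I$ is spanned over $\F$ by the $T_n$ such that $n$ is squarefree, coprime to $t_0M$, and has a prime factor in $\cB_g$. For these $n$ we have $\phi(T_n)=\overline{c(t_0n)}=0$, by the maximality of $t_0$. This proves the claim.

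\emph{Step 4. Conclusion.} Let $R=\TT/I$, and let $\mathcal G$ be the image of $\rho$ in $\SL_2(R)$. Every element of $\mathcal G$ comes from some $\Frob_p$. If its residual trace is zero, then $p\in\cB_g$, and so its trace in $R$ is zero. Lemma~\ref{group} in the Appendix now provides a character $\omega:G_\Q\to R^\times$, factoring through $\mathcal G$, such that
$$
T_p=\omega(\Frob_p)\mu_p\quad\text{in }R\qquad(p\nmid M).
$$
By the Kronecker--Weber theorem, $\omega$ is a character of $(\Z/Q_0\Z)^\times$ for some $Q_0$, which we may take divisible by $t_0M$. For squarefree $n\equiv1\pmod{Q_0}$ it follows that $T_n=\prod_{p\mid n}\mu_p$ in $R$. Applying $\phi$, we get
$$
\overline{c(t_0n)}=\overline{c(t_0)}\prod_{p\mid n}\mu_p,
$$
and \eqref{cong} follows on squaring.
\end{proof}

\section{Preparation for the sieve}\label{Sprep}

Fix $\frac5{11}<\theta<\frac12$, $0<\eta\le1$ and an integer $Q\ge1$. For $0<\vep<(11\theta-5)/100$ and large $x$, set
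\begin{equation}\label{param}
H=\eta x^\theta,\quad B=x^{\theta-10\vep},\quad A=\frac x{B^2}=x^{1-2\theta+20\vep},\quad\Delta_0=x^{(11\theta-5)/4-23\vep}.
\end{equation}
Let $W\ge0$ be smooth and supported in $(0,1)$, with $\int W=1$. Let $V\ge0$ be smooth, non-zero and supported in $[\frac12,2]$, with $V(1/y)=V(y)$. Given coefficients $|\alpha(\ell)|\le1$ supported on $A<\ell\le2A$, and arithmetic functions $u,v$, define
\begin{align*}
\cS(u,v)&:=\sum_{\ell,m,n}\alpha(\ell)u(m)v(n)V\Big(\frac mn\Big)W\Big(\frac{\ell mn-x}H\Big),\\
\cL(u)&:=\sum_{\ell,m}\frac{\alpha(\ell)u(m)}{\ell m}V\Big(\frac{\ell m^2}x\Big).
\end{align*}
Observe that $\cS(u,v)=\cS(v,u)$, and that only $m\in[B/2,2B]$ contribute to $\cL(u)$. We write $\tau$ for the divisor function.

\begin{lemma}\label{typeI}
Suppose that $|u(m)|\le\tau(m)^2$ and
$$
v(n)=\mathbf 1_{n\equiv j\,(\mathrm{mod}\,Q)}\sum_{d\mid n}b_d,
$$
where $|b_d|\le\tau(d)^2$, and $b_d=0$ unless $d\le\Delta_0$ and $(d,Q)=1$. Then
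$$
\cS(u,v)=\frac HQ\Big(\sum_d\frac{b_d}d\Big)\cL(u)+O(Hx^{-4\vep}),
$$
uniformly in $\alpha$, $u$, $j$ and the $b_d$.
\end{lemma}

\begin{proof}
There are at most $Hx^{o(1)}$ triples with $x<\ell mn\le x+H$, and they satisfy $m/n=(\ell m^2/x)(1+O(H/x))$. So we may replace $V(m/n)$ by $V(\ell m^2/x)$, at the acceptable cost of $H^2x^{-1+o(1)}$.

Write $n=dn'$, so that $n'\equiv j\overline d\pmod Q$, where $d\overline d\equiv1\pmod Q$. Poisson summation gives
\begin{multline*}
\sum_{n'\equiv j\overline d\,(\mathrm{mod}\,Q)}W\Big(\frac{\ell mdn'-x}H\Big)\\
=\frac H{Q\ell md}\sum_{h\in\Z}\ee\Big(\frac{hj\overline d}Q\Big)\int_0^1W(s)\,\ee\Big(-\frac{h(x+sH)}{Q\ell md}\Big)\dd s.
\end{multline*}
The frequency $h=0$ produces the main term. For the others, restrict $d$ to one of $O(\log x)$ ranges $\Delta/2<d\le\Delta$ with $1\le\Delta\le\Delta_0$, and put $J=A\Delta x^{-9\vep}$. We have $|h|H/(Q\ell md)\gg x^\vep|h|/J$, so repeated integration by parts shows that the terms with $|h|>J$ are negligible.

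Next we separate $\ell$ and $m$ by writing $V(y)=\int_\R V^*(s)y^{\ic s}\dd s$ with an integrable function $V^*$. The remaining terms are then bounded by $Hx^{o(1)}(AB\Delta)^{-1}\sup|E|$, where
$$
E=\sum_{B/2\le m\le2B}\xi(m)\sum_{A<\ell\le2A}\ \sum_{\Delta/2<d\le\Delta}\ \sum_{0<|h|\le J}\zeta(\ell,d,h)\,\ee\Big(\frac{-hy}{Q\ell md}\Big),
$$
and the supremum is over $x\le y\le2x$ and over coefficients with $|\xi|,|\zeta|\le1$. The Cauchy--Schwarz inequality in $m$ yields
$$
|E|^2\ll B\sum_{\ell,d,h}\ \sum_{\ell',d',h'}\Big|\sum_{B/2\le m\le2B}\ee\Big(\frac{yr}{Qm}\Big)\Big|,
\qquad r:=\frac h{\ell d}-\frac{h'}{\ell'd'}.
$$
We have $r=0$ exactly when $h\ell'd'=h'\ell d$. By the divisor bound, this has at most $JA\Delta x^{o(1)}$ solutions. If $r\ne0$, then $(A\Delta)^{-2}\ll|r|\ll1$. In this case we apply \eqref{vdc} with $Z=yr/(QB)$. Since $x=AB^2$, the inner sum is $\ll(x/B)^{1/2}+A\Delta^2$. Consequently
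$$
\frac{|E|^2}{(AB\Delta)^2}\ll\frac{Jx^{o(1)}}{A\Delta}+\frac{J^2x^{1/2}}{B^{3/2}}+\frac{J^2A\Delta^2}B.
$$
The first term is $x^{-9\vep+o(1)}$. By \eqref{param}, the second is at most
$$
\Delta_0^2\,x^{(5-11\theta)/2+37\vep}=x^{-9\vep},
$$
and the third is at most $A^3\Delta_0^4B^{-1}x^{-18\vep}=x^{4\theta-2-40\vep}\le x^{-40\vep}$. Thus $|E|\le AB\Delta x^{-9\vep/2+o(1)}$, and the lemma follows.
\end{proof}

\section{Sifted integers in short intervals}\label{Ssieve}

Let $\cB$ be a set of primes such that, for all coprime $j$ and $Q$,
\begin{equation}\label{density}
\#\{p\le y:\ p\in\cB,\ p\equiv j\ (\mathrm{mod}\ Q)\}=\frac\kappa{\varphi(Q)}\frac y{\log y}+O_Q\Big(\frac y{(\log y)^2}\Big).
\end{equation}

\begin{proposition}\label{prop2}
Assume \eqref{density} with $0<\kappa\le\frac4{15}$. Fix $\theta(\kappa)<\theta<\frac12$, $0<\eta\le1$ and $Q_0\ge1$. For all large $x$, the interval $(x,x+\eta x^\theta]$ contains $\gg x^\theta(\log x)^{-5}$ squarefree integers which are congruent to $1$ modulo $Q_0$ and have no prime factor in $\cB$.
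\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{Sprep} and put $Y=(\Delta_0x^{-\vep})^{1/2}$. As $\vep\to0$, the ratio $\log B/\log Y$ tends to $8\theta/(11\theta-5)$. The condition $\theta>\theta(\kappa)$ says precisely that this limit is less than $K(\kappa)$. Hence we can fix $\vep>0$ and $c_1>0$ such that
\begin{equation}\label{margin}
\frac{\sin\pi\kappa}{\pi\kappa}\Big(\frac{\log Y}{\log B}\Big)^\kappa\ge\frac12+2c_1.
\end{equation}
Let $w$ be a large constant, to be chosen in terms of $c_1$ and $V$. Let $Q$ be a multiple of $Q_0$ which is divisible by every prime up to $w$. Discarding finitely many primes from $\cB$, we may assume that none of its elements divides $Q$; this is harmless, since the integers that we construct are coprime to $Q$. Let $\cP$ be the set of primes $p\nmid Q$ outside $\cB$.

\emph{Step 1. The weights and their means.} Let $\beta$ be the indicator function of the squarefree integers composed of primes from $\cP$. Lemma~\ref{wirsing} with $\varkappa=1-\kappa$ and Mertens' formula give $\sum_{m\le y}\beta(m)\sim\fm_\beta y$, uniformly for $B/2\le y\le2B$, where
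$$
\fm_\beta:=\sigma\,\frac{\varphi(Q)}Q\,\frac{\ee^{\gamma_0\kappa}}{\Gamma(1-\kappa)}\prod_{\substack{p\le B\\p\in\cB}}\Big(1-\frac1p\Big),
\qquad\sigma:=\prod_{p\in\cP}\Big(1-\frac1{p^2}\Big)=1+O\Big(\frac1w\Big).
$$
The same lemma shows that, for large $x$,
\begin{equation}\label{betaupper}
\sum_{m\le y}\beta(m)\le3\fm_\beta y\qquad(B^{1/2}\le y\le2B).
\end{equation}

Let $\mathscr D$ be the set of squarefree $d\le Y$ composed of primes from $\cB$. Selberg's construction \cite[Chapter 3]{HR} gives real numbers $\varrho_d$, supported on $\mathscr D$, with $\varrho_1=1$, $|\varrho_d|\le1$ and
$$
\sum_{d_1,d_2}\frac{\varrho_{d_1}\varrho_{d_2}}{[d_1,d_2]}=\frac1G,\qquad G:=\sum_{d\in\mathscr D}\frac1{\varphi(d)}.
$$
Put $\nu(n)=\big(\sum_{d\mid n}\varrho_d\big)^2$, so that $\nu\ge\beta$. We have
$$
\sum_{\substack{m\le y\\(m,Q)=1}}\nu(m)=\fm_\nu y+O(Y^2),\qquad\fm_\nu:=\frac{\varphi(Q)}{QG},
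$$
and $Y^2\le x^{1/8}$. Lemma~\ref{wirsing} with $\varkappa=\kappa$ gives
$$
\frac1G\sim\ee^{\gamma_0\kappa}\,\Gamma(1+\kappa)\prod_{\substack{p\le Y\\p\in\cB}}\Big(1-\frac1p\Big)\asymp(\log x)^{-\kappa}.
$$
Since $\Gamma(1+\kappa)\Gamma(1-\kappa)=\pi\kappa/\sin\pi\kappa$, we deduce from \eqref{density} that
$$
\frac{\fm_\beta}{\fm_\nu}\longrightarrow\sigma\,\frac{\sin\pi\kappa}{\pi\kappa}\Big(\frac{\log Y}{\log B}\Big)^\kappa\qquad(x\to\infty).
$$
By \eqref{margin}, if $w$ and then $x$ are large enough,
\begin{equation}\label{half}
\fm_\beta\le\fm_\nu\qquad\text{and}\qquad2\fm_\beta-\fm_\nu\ge3c_1\fm_\nu.
\end{equation}

\emph{Step 2. The lower bound.} For a reduced class $j$ modulo $Q$, denote by $u_j$ the restriction of a function $u$ to that class. Let $\alpha_j$ be the indicator function of the primes $\ell\in\cP\cap(A,2A]$ with $\ell j^2\equiv1\pmod Q$, and let $\cS_j$ and $\cL_j$ be the corresponding sums. The inequality \eqref{vector} is a restatement of $(\nu-\beta)(m)\,(\nu-\beta)(n)\ge0$. Together with the symmetry of $\cS_j$ and Lemma~\ref{typeI}, it gives
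\begin{equation}\label{lower}
\begin{aligned}
\cS_j(\beta_j,\beta_j)&\ge2\cS_j(\beta_j,\nu_j)-\cS_j(\nu_j,\nu_j)\\
&=\frac H{QG}\big(2\cL_j(\beta_j)-\cL_j(\nu_j)\big)+O(Hx^{-4\vep}).
\end{aligned}
\end{equation}
Set $\Phi(s)=\int_1^2V(ys^2)\dd y/y$. By \eqref{density} and the prime number theorem in arithmetic progressions,
\begin{equation}\label{ellsum}
\sum_\ell\frac{\alpha_j(\ell)}\ell V\Big(\frac{\ell m^2}x\Big)=\frac{1-\kappa}{\varphi(Q)\log A}\Big(\Phi\Big(\frac mB\Big)+o(1)\Big),
\end{equation}
uniformly in $j$ and in $B/2\le m\le2B$. Partial summation therefore shows that
$$
\sum_j\cL_j(\beta_j)\sim\fm_\beta\Lambda,\qquad\sum_j\cL_j(\nu_j)\sim\fm_\nu\Lambda,
$$
where
$$
\Lambda:=\frac{1-\kappa}{\varphi(Q)\log A}\int_{1/2}^2\Phi(s)\frac{\dd s}s\asymp\frac1{\log x}.
$$
Summing \eqref{lower} over $j$ and using \eqref{half}, we find that for large $x$
\begin{equation}\label{total}
\sum_j\cS_j(\beta_j,\beta_j)\ge2c_1\mathfrak X,\qquad\mathfrak X:=\frac{H\fm_\nu\Lambda}{QG}\asymp\frac H{(\log x)^{1+2\kappa}}.
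\end{equation}

\emph{Step 3. Square factors.} The number of integers in $(x,x+H]$ divisible by the square of a prime $p>x^\vep$ is $\ll Hx^{-\vep}+x^{1/3}$. This is clear for the primes $p\le x^{1/3}$. For larger $p$ the cofactor is at most $2x^{1/3}$, and it determines $p$ because $H\le x^{1/2}$. Such integers therefore contribute $O(Hx^{-\vep/2})$ to \eqref{total}. They include all products with $\ell\mid mn$, as $A>x^\vep$.

For any other triple in \eqref{total} whose product is not squarefree, there is a prime $p\in\cP$ with $w<p\le x^\vep$ that divides both $m$ and $n$. Let $\mathbf 1_p$ be the indicator function of the multiples of $p$. Since $p\notin\cB$, $p\nmid Q$ and $pY^2\le\Delta_0$, Lemma~\ref{typeI} applies with $v=\nu_j\mathbf 1_p$. The contribution of the triples belonging to $p$ is thus at most
$$
\sum_j\cS_j(\beta_j\mathbf 1_p,\nu_j\mathbf 1_p)=\frac H{pQG}\sum_j\cL_j(\beta_j\mathbf 1_p)+O(Hx^{-4\vep}).
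$$
We have $\beta(pm)\le\beta(m)$. Hence \eqref{betaupper} and \eqref{ellsum} bound the last sum over $j$ by $C\fm_\beta\Lambda/p$ for large $x$, where $C$ depends on $V$ only. The sum over all $p$ is then at most $C\mathfrak X\sum_{p>w}p^{-2}+O(Hx^{-3\vep})$. We fix $w$ so large that $C\sum_{p>w}p^{-2}\le c_1/2$. With this choice, the triples with squarefree product contribute at least $c_1\mathfrak X$ to \eqref{total}.

\emph{Step 4. From triples to integers.} Each of these products $a=\ell mn$ lies in $(x,x+H]$ and satisfies $a\equiv1\pmod Q$ and $\beta(a)=1$. It arises from $O(\tau(a))$ triples, because $a$ has $O(1)$ prime factors exceeding $A$. Shiu's theorem \cite[Theorem 1]{Shiu} gives
$$
\sum_{x<a\le x+H}\beta(a)\tau(a)^2\ll\frac H{\log x}\exp\Big(\sum_{\substack{p\le2x\\p\in\cP}}\frac4p\Big)\ll H(\log x)^{3-4\kappa}.
$$
By the Cauchy--Schwarz inequality, the number of distinct products is
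$$
\gg\frac{\mathfrak X^2}{H(\log x)^{3-4\kappa}}\gg\frac H{(\log x)^5}.
$$
This completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $g$ be as in Theorem~\ref{thm2}. We first verify \eqref{density} for the set $\cB_g$ of \eqref{defB}. Let $\mathbb K$ be the number field cut out by the projectivization of $\overline\rho_F$, so that $\mathrm{Gal}(\mathbb K/\Q)\cong\SL_2(\F_q)$. This group has order $q(q^2-1)$. Its elements of trace zero are the identity and the $q^2-1$ involutions, and a prime $p\nmid M$ belongs to $\cB_g$ exactly when $\Frob_p$ is one of them. As $\SL_2(\F_q)$ is perfect for $q\ge4$, the field $\mathbb K$ is linearly disjoint from every cyclotomic field. Chebotarev's theorem with its classical error term then gives \eqref{density} with
$$
\kappa=\frac q{q^2-1}\le\frac4{15}.
$$

Take $t_0$ and $Q_0$ from Proposition~\ref{prop1}, and apply Proposition~\ref{prop2} with $x/t_0$ in place of $x$ and with $\eta=t_0^{\theta-1}$. We obtain $\gg x^\theta(\log x)^{-5}$ squarefree $n\equiv1\pmod{Q_0}$, free of primes from $\cB_g$, such that $x<t_0n\le x+x^\theta$. Each $t_0n$ is squarefree and coprime to $M$, since $t_0M\mid Q_0$. The right-hand side of \eqref{cong} is a unit at $\fp$, so $c(t_0n)\ne0$. This proves Theorem~\ref{thm2}.

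For Theorem~\ref{thm1}, take $g$, $\delta$ and $t\in\mathscr T$ with $c(t)\ne0$ from Lemma~\ref{wald}. Twisting does not change the projective image, so the Shimura lift of $g$ is of type $q$. The integers found above satisfy $t_0n\equiv t\pmod4$ and hence lie in $\mathscr T$. Each $D=\delta t_0n$ is therefore a fundamental discriminant with $L(k,f\otimes\chi_D)\ne0$. \qed

\section{Proof of Theorem \ref{thm3}}

We combine Lemma~\ref{ono} with a Dirichlet polynomial argument of the kind used by Balog \cite{Balog} for smooth numbers. Shrinking $S$, we may assume that its primes lie in a single class modulo $4$. Let $\delta_S>0$ be its density, and put
$$
\eta=\frac{2\theta-1}4,\qquad X=\frac x{|D_0|},\qquad B=x^{1/2-\eta},\qquad P=\frac{\sqrt X}{2B},\qquad T=2x^{1-\theta}.
$$
Thus $P\asymp x^\eta$ and $B/T\asymp x^\eta$. Let $U$ be a smooth function, positive on $(1,2)$ and zero elsewhere. For $y\in\{P,B\}$ define
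$$
Z_y(t):=\sum_{p\in S}U\Big(\frac py\Big)\frac{\log p}{p^{1+\ic t}},\qquad\widetilde U(t):=\int_1^2U(s)s^{-1-\ic t}\dd s.
$$
By Artin's induction theorem, the series $\sum_{p\in S}(\log p)p^{-s}$ is a linear combination of logarithmic derivatives of finitely many Hecke $L$-functions, up to a series that converges absolutely for $\Re s>\frac12$. By Coleman's theorem \cite{Coleman}, these $L$-functions have no zero in a region $\Re s\ge1-c(\log(|\Im s|+3))^{-3/4}$. Mellin inversion and a shift of the contour give
\begin{equation}\label{VK}
Z_y(t)=\delta_Sy^{-\ic t}\widetilde U(t)+O\big((\log x)^{-2}\big)\qquad(|t|\le x).
\end{equation}

Take $W$ as in Section~\ref{Sprep}, and put $W^*(t)=\int W(s)\ee^{\ic ts}\dd s$. With $y_1=y_2=P$ and $y_3=y_4=B$, Fourier inversion yields
\begin{align*}
\Sigma&:=\sum_{p_1,\dots,p_4\in S}W\Big(T\log\frac{p_1p_2p_3p_4}X\Big)\prod_{i=1}^4U\Big(\frac{p_i}{y_i}\Big)\frac{\log p_i}{p_i}\\
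&\phantom{:}=\frac1{2\pi T}\int_\R W^*\Big(\frac tT\Big)X^{\ic t}Z_P(t)^2Z_B(t)^2\dd t.
\end{align*}
By \eqref{VK}, the range $|t|\le\log x$ contributes $\delta_S^4\int_\R4^{\ic t}\widetilde U(t)^4\dd t+o(1)$ to the integral. The main term is positive, being a positive multiple of the value at $4$ of the fourfold multiplicative convolution of $U$. For $\log x<|t|\le B$ we have $Z_P(t)\ll(\log x)^{-2}$, while the mean value theorem for Dirichlet polynomials gives $\int_{-B}^B|Z_B(t)|^2\dd t\ll\log x$. So this range contributes $o(1)$. The range $|t|>B$ is negligible by the rapid decay of $W^*$. Hence $\Sigma\gg1/T$.

Each integer has weight $O((\log x)^4/x)$ in $\Sigma$. There are therefore $\gg x^\theta(\log x)^{-4}$ distinct products $p_1p_2p_3p_4$ in $(X,X\ee^{1/T})$. At most $O(x^\theta/P+B)$ of them have a repeated factor. For the others, $D=D_0p_1p_2p_3p_4$ is a fundamental discriminant with $x<|D|\le x+x^\theta$, and Lemma~\ref{ono} completes the proof. \qed

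\section{Appendix}

We prove here the lemma used in Section~\ref{Scong}. Let $q=2^r\ge4$, let $\F$ be a finite field containing $\F_q$, and let $R$ be a finite commutative local $\F$-algebra with residue field $\F$. A bar now denotes reduction modulo the maximal ideal of $R$.

\begin{lemma}\label{group}
Let $\mathcal G$ be a subgroup of $\SL_2(R)$ whose reduction is $\SL_2(\F_q)$. Suppose that $\tr\gamma=0$ for every $\gamma\in\mathcal G$ with $\tr\overline\gamma=0$. Then there is a homomorphism $\omega:\mathcal G\to R^\times$ such that
$$
\tr\gamma=\omega(\gamma)\tr\overline\gamma\qquad(\gamma\in\mathcal G).
$$
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the kernel of reduction on $\mathcal G$. The matrices of trace zero over $R$ form a free module with basis $1,E_{12},E_{21}$. Choose lifts in $\mathcal G$ of $1$, $1+E_{12}$ and $1+E_{21}$. They have trace zero, and they span this module by Nakayama's lemma. If $\gamma$ is one of them and $z\in\mathcal Z$, then $\tr(\gamma z)=0$ by hypothesis. Hence $\tr z=\tr(E_{12}z)=\tr(E_{21}z)=0$, which in characteristic $2$ means that $z$ is scalar. As $\det z=1$, we also have $z^2=1$. We regard $\mathcal Z$ as a subgroup of $R^\times$.

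Let $\mathcal U\subset\mathcal G$ be the preimage of the upper triangular unipotent group. It has odd index $q^2-1$, and all its elements have trace zero. The identity
$$
XY+YX=(\tr X)Y+(\tr Y)X+\tr(XY)-\tr X\tr Y
$$
for $2\times2$ matrices shows that $\mathcal U$ is abelian. Let $\omega:\mathcal G\to\mathcal U$ be the transfer. For $z\in\mathcal Z$ we have $\omega(z)=z^{q^2-1}=z$, because $z$ is central. So $\omega$ induces a homomorphism from the perfect group $\SL_2(\F_q)$ to the abelian group $\mathcal U/\mathcal Z$, and this must be trivial. Thus $\omega$ maps $\mathcal G$ onto $\mathcal Z$ and is the identity on $\mathcal Z$. In particular, reduction is injective on $\ker\omega$.

The formula to be proved holds by hypothesis if $\tr\overline\gamma=0$. Otherwise $\overline\gamma$ has distinct eigenvalues, so its order is odd. The element $\gamma'=\omega(\gamma)^{-1}\gamma$ lies in $\ker\omega$ and reduces to $\overline\gamma$, so it has the same odd order. Hence $(\gamma')^{2^s}=\gamma'$ for arbitrarily large $s$. In characteristic $2$ we have $\tr(X^2)=(\tr X)^2$, and therefore $\tr\gamma'=(\tr\gamma')^{2^s}$. For large $s$ the right-hand side lies in $\F$, as the maximal ideal is nilpotent. It follows that $\tr\gamma'=\tr\overline\gamma$, which is the assertion.
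\end{proof}

\end{document}
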